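# Intersection points of closed geodesics equidistribute: a proof by bounded convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torkaman proved that on a complete hyperbolic surface of finite area, the intersection points of the closed geodesics of length at most $T$ equidistribute as $T\to\infty$. We give a short proof. The main observation is that every unit disc in the universal cover meets $O(e^T)$ lifts of these geodesics, however deep in a cusp the disc lies. Two lines cross at most once, so the theorem follows from the classical equidistribution of closed geodesics by the bounded convergence theorem.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a complete hyperbolic surface of finite area $a$. Write $\alpha$ for the area measure, both on $X$ and on $\mathbb H$. Let $\mathcal G_T$ be the set of primitive oriented closed geodesics of length at most $T$. Other conventions give the same equidistribution statement; see §5.

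For $x\in X$, let $m_T(x)$ be the number of ordered pairs of non-parallel unit vectors at $x$, each of which is a velocity vector of a geodesic in $\mathcal G_T$. The measure
$$I_T=\sum_{x\in X}m_T(x)\,\delta_x$$
counts all transverse intersections and self-intersections with multiplicity. In the notation of [Tor] it is $I(\gamma_T,\gamma_T)$, where $\gamma_T$ is the sum of the geodesics in $\mathcal G_T$.

**Theorem (Torkaman).** *For every bounded continuous function $f$ on $X$,*
$$\lim_{T\to\infty}e^{-2T}\int_X f\,dI_T=\frac{2}{\pi a^2}\int_X f\,d\alpha. \tag{1}$$
*In particular, taking $f=1$ and dividing,*
$$I_T(X)\sim\frac{2e^{2T}}{\pi a}\qquad\text{and}\qquad \frac{I_T}{I_T(X)}\longrightarrow\frac{\alpha}{a}\quad\text{weakly}.$$

The last assertion contains the main theorem of [Tor], Theorem 1.1. For genus $g$ with $n$ cusps we have $a=2\pi(2g-2+n)$, so the asymptotic for $I_T(X)$ is that of [Tor, Corollary 1.2].

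### Previous work

For compact surfaces, Lalley [La1] proved that the self-intersections of most long closed geodesics are nearly equidistributed. Expressing crossings as an integral against a product measure goes back to Bonahon [Bo1] and to Lalley's intersection kernel [La1, La2].

The main difficulty is the cusps. There the intersection kernel is unbounded [JS], and an equidistributing sequence of closed geodesics need not have equidistributing intersection points [TZ].

Torkaman's proof has two parts.

1. She proves a continuity theorem for intersection measures of geodesic currents, which includes an analysis of nearly tangent crossings.
2. She proves tightness. Cusp excursions are sorted by winding number and counted by a surgery on curves. The crossings between each pair of excursions are then bounded, and the bounds are summed.

Torkaman and Zhang [TZ] later obtained an exponential error term and higher-dimensional versions. They combine an intersection kernel, effective equidistribution, and an adaptation of Torkaman's control of the cusps. They also report an effective theorem of A. Katz for compact negatively curved surfaces. Jung and Sardari [JS] treat geodesics of given discriminant on the modular surface, by a spectral expansion of the kernel.

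### What is new

The contribution is the proof. We count crossings in unit discs of $\mathbb H$, which need not embed in $X$, and average over the centre of the disc. The normalised count in a disc is bounded independently of the centre (Lemma 1) and converges for each centre (Lemma 2). Since $X$ has finite area, this is enough.

No excursions, winding numbers, curve surgery, estimates for nearly tangent crossings or separate tightness argument are needed. The only bound on intersection numbers we use is that two lines in $\mathbb H$ cross at most once. We do not obtain a rate of convergence.

### What is quoted

The one non-elementary input is the equidistribution of closed geodesics, which is also the starting point of [Tor]. It is due to Bowen [Bow] and Margulis [Mar] for compact surfaces, and is contained in Roblin's work [Rob] in general. The form below is [PPS, Theorem 1.6] with zero potential. In our setting the critical exponent is $1$, and the Gibbs measure is the Liouville measure $d\alpha\,d\theta$, $\theta\in[0,2\pi)$, which is finite and mixing.

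**(E)** *For every $h\in C_c(T^1X)$,*
$$e^{-T}\sum_{c\in\mathcal G_T}\int_0^{\ell(c)}h(\dot c(t))\,dt\;\longrightarrow\;\frac1{2\pi a}\int_{T^1X}h\,d\alpha\,d\theta .$$

We also use three textbook facts.

**(a) Cusps.** There is a $\Gamma$-invariant family of pairwise disjoint open horoballs in $\mathbb H$ such that the complement $K$ of their union has compact image in $X$. The family is empty if $X$ is compact.

**(b) The measure on lines** (see [San], [Bo2]). Let $\mathcal L$ be the space of oriented geodesic lines in $\mathbb H$. Parametrise each line by arclength $t$ from its point nearest to $i$. This identifies $T^1\mathbb H$ with $\mathcal L\times\mathbb R$, and $d\alpha\,d\theta=d\lambda\,dt$ for a smooth measure $\lambda$ on $\mathcal L$. On the lines that cross a fixed line, at arclength position $s$ and angle $\psi\in(0,2\pi)\setminus\{\pi\}$, we have $d\lambda=|\sin\psi|\,ds\,d\psi$.

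**(c) Vague convergence.** Suppose Radon measures $\nu_T$ on a manifold converge vaguely to $\nu$, that is, against compactly supported continuous functions. Then $\nu_T\otimes\nu_T\to\nu\otimes\nu$ vaguely. By the portmanteau theorem, the integrals also converge for every bounded, compactly supported Borel function that is continuous at $\nu\otimes\nu$-almost every point.

### Notation

Let $\mathcal A_T\subset\mathcal L$ be the set of lifts of geodesics in $\mathcal G_T$. Say that two lines *cross* if they meet in exactly one point of $\mathbb H$. An oriented line through a point is determined by its velocity there, so the $\Gamma$-invariant lift of $I_T$ to $\mathbb H$ is
$$\widetilde I_T=\sum_{\substack{(A,A')\in\mathcal A_T\times\mathcal A_T\\ A,\,A'\text{ cross}}}\delta_{A\cap A'}. \tag{2}$$
We write $B(z,r)$ for the closed disc in $\mathbb H$ of centre $z$ and radius $r$.

## 2. A uniform bound

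**Lemma 1.** *There is a constant $C=C(X)$ such that, for all $z\in\mathbb H$ and $T>0$, at most $Ce^T$ lines of $\mathcal A_T$ meet $B(z,1)$. Hence, by (2),*
$$\widetilde I_T(B(z,1))\le C^2e^{2T}.$$

*Proof.* Each $A\in\mathcal A_T$ is the oriented axis of a hyperbolic element $\gamma\in\Gamma$ of translation length at most $T$, and different lines give different elements. If $A$ meets $B(z,1)$, then $d(z,\gamma z)\le T+2$. So it suffices to bound the size of
$$S=\{\gamma\in\Gamma\text{ hyperbolic}: d(z,\gamma z)\le T+2\}.$$

We start with the usual packing bound. Since $K$ has compact image in $X$, there is $\varepsilon>0$ such that for each $p\in K$ the discs $B(\gamma p,\varepsilon)$, $\gamma\in\Gamma$, are pairwise disjoint. If $d(p,\gamma z)\le r$, then $B(\gamma^{-1}p,\varepsilon)$ lies in $B(z,r+\varepsilon)$, whose area is at most $\pi e^{r+\varepsilon}$. Thus there is $C_0=C_0(X)$ such that
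$$\#\{\gamma\in\Gamma: d(p,\gamma z)\le r\}\le C_0e^r\qquad\text{for all }p\in K,\ z\in\mathbb H,\ r\in\mathbb R. \tag{3}$$
(For $r<0$ the set is empty.) If $z\in K$, take $p=z$ and we are done.

Otherwise $z$ lies in one of the horoballs, say $H$. Choose upper half-plane coordinates in which $H=\{\operatorname{Im}>1\}$ and $z=iy$, with $y>1$. The points $p_n=n+i$, $n\in\mathbb Z$, lie on $\partial H\subset K$.

Let $\gamma\in S$. A hyperbolic element preserves no horoball, so $\gamma H$ is disjoint from $H$, and $\gamma z\notin H$. The geodesic segment from $z$ to $\gamma z$ therefore meets $\partial H$, at a point within distance $1/2$ of some $p_n$. For this $n$,
$$d(z,p_n)+d(p_n,\gamma z)\le d(z,\gamma z)+1\le T+3 .$$
Applying (3) at each $p_n$, with $r=T+3-d(z,p_n)$, gives
$$\#S\le C_0e^{T+3}\sum_{n\in\mathbb Z}e^{-d(z,p_n)} .$$
Finally, $e^{d(z,p_n)}\ge\cosh d(z,p_n)=(n^2+y^2+1)/(2y)$, so
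$$\sum_{n\in\mathbb Z}e^{-d(z,p_n)}\le\sum_{n\in\mathbb Z}\frac{2y}{n^2+y^2}\le\frac2y+\int_{\mathbb R}\frac{2y\,dx}{x^2+y^2}\le 2+2\pi .$$
This bound does not depend on $y$. ∎

It matters that only hyperbolic elements are counted. The number of parabolic elements moving $z$ by at most $T+2$ is unbounded as $z$ goes into a cusp.

## 3. The local limit

**Lemma 2.** *For every $\varphi\in C_c(\mathbb H)$,*
$$e^{-2T}\int_{\mathbb H}\varphi\,d\widetilde I_T\longrightarrow\frac{2}{\pi a^2}\int_{\mathbb H}\varphi\,d\alpha .$$

*Proof.* Put $\nu_T=e^{-T}\sum_{A\in\mathcal A_T}\delta_A$ and $\nu=\lambda/(2\pi a)$. Vague convergence is a local property, so (E) lifts to the cover $T^1\mathbb H=\mathcal L\times\mathbb R$, where it reads $\nu_T\otimes dt\to\nu\otimes dt$. Testing on product functions shows that $\nu_T\to\nu$ vaguely.

Define $\Phi(A,A')=\varphi(A\cap A')$ if $A$ and $A'$ cross, and $\Phi(A,A')=0$ otherwise. This function is bounded. It has compact support, because the lines meeting $\operatorname{supp}\varphi$ form a compact set.

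At a crossing pair $\Phi$ is continuous, since nearby pairs cross at nearby points. Near a disjoint pair $\Phi$ vanishes, since having a common point in the compact set $\operatorname{supp}\varphi$ is a closed condition. The only remaining pairs are those in which $A'$ is $A$ or its reverse. They form a closed $\nu\otimes\nu$-null set, because $\nu$ has no atoms. By (2) and (c),
$$e^{-2T}\int\varphi\,d\widetilde I_T=\iint\Phi\,d\nu_T\,d\nu_T\longrightarrow\frac1{(2\pi a)^2}\iint\Phi\,d\lambda\,d\lambda .$$
The two formulas in (b), together with $\int_0^{2\pi}|\sin\psi|\,d\psi=4$, give Crofton's identity
$$\iint\Phi\,d\lambda\,d\lambda=4\int_{\mathcal L}\Big(\int_A\varphi\,ds\Big)d\lambda(A)=8\pi\int_{\mathbb H}\varphi\,d\alpha .$$
Since $8\pi/(2\pi a)^2=2/(\pi a^2)$, the lemma follows. ∎

## 4. Proof of the theorem

We may assume $f\ge0$, and we regard $f$ also as a $\Gamma$-invariant function on $\mathbb H$. Let $D\subset\mathbb H$ be a Borel set containing exactly one point of each $\Gamma$-orbit, so that $\alpha(D)=a<\infty$. Let $k(z,p)$ be the constant multiple of $\max\{0,\,1-d(z,p)\}$ for which $\int_{\mathbb H}k(z,p)\,d\alpha(z)=1$.

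For any $\sigma$-finite Borel measure $M$ on $X$, with $\Gamma$-invariant lift $\widetilde M$, we have the standard unfolding identity
$$\int_X f\,dM=\int_D\Big(\int_{\mathbb H}k(z,p)f(p)\,d\widetilde M(p)\Big)d\alpha(z). \tag{4}$$
Indeed, split $\mathbb H$ into the sets $\gamma D$ and apply Tonelli's theorem. The right side becomes
$$\int_D f(p)\Big(\sum_{\gamma\in\Gamma}\int_D k(\gamma^{-1}z,p)\,d\alpha(z)\Big)d\widetilde M(p),$$
and the bracket equals $\int_{\mathbb H}k(z,p)\,d\alpha(z)=1$.

Taking $M=I_T$ in (4) gives
$$e^{-2T}\int_X f\,dI_T=\int_D F_T\,d\alpha,\qquad\text{where}\quad F_T(z)=e^{-2T}\int_{\mathbb H}k(z,p)f(p)\,d\widetilde I_T(p).$$
By Lemma 1,
$$0\le F_T(z)\le C^2\,\|k\|_\infty\|f\|_\infty\qquad\text{for all }z\text{ and }T. \tag{5}$$
By Lemma 2 with $\varphi=k(z,\cdot)f$, for each $z$,
$$F_T(z)\longrightarrow F(z):=\frac{2}{\pi a^2}\int_{\mathbb H}k(z,p)f(p)\,d\alpha(p).$$
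Since $\alpha(D)<\infty$, the bounded convergence theorem gives $\int_D F_T\,d\alpha\to\int_D F\,d\alpha$. By (4) with $M=\alpha$, this limit is $\frac{2}{\pi a^2}\int_X f\,d\alpha$. This proves (1). ∎

## 5. Remarks

**Unoriented geodesics.** Since $\Gamma$ acts freely, no oriented closed geodesic equals its reverse. Using unoriented geodesics therefore divides $I_T$ by $4$ and leaves $I_T/I_T(X)$ unchanged.

**Non-primitive geodesics.** Suppose iterates are included, a $j$-fold iterate counting as $j$ strands. Then $\nu_T$ is replaced by
$$\nu_T'=e^{-T}\sum_{j\ge1}j\sum_{A\in\mathcal A_{T/j}}\delta_A .$$
Every line meets $K$, so every closed geodesic has length at least $2\varepsilon$, and only $j\le T/(2\varepsilon)$ contribute. By Lemma 1, the measure $\nu_T'-\nu_T$ gives mass $O(T^2e^{-T/2})$ to the set of lines meeting $B(z,1)$, uniformly in $z$. Hence both lemmas hold for the weighted count, and so does (1).

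**The sharp bound in a cusp.** Neither (4) nor (5) uses continuity of $f$. Take $f$ to be the indicator function of a Borel set $E\subset X$, and let $E^+$ be the $1$-neighbourhood of $E$. Then $F_T(z)=0$ unless $z$ projects into $E^+$, so
$$I_T(E)\le C^2\|k\|_\infty\,e^{2T}\alpha(E^+)\qquad\text{for all }T>0 .$$
A cusp neighbourhood bounded by a horocycle of small length $r$ has area $r$, and its $1$-neighbourhood has area $er$. It therefore contains $O(re^{2T})$ crossings. By (1), the order $r$ is optimal. This is a sharp form of [Tor, Proposition 4.1], whose proof as written gives $O(r\log(1/r)\,e^{2T})$.

**Directions.** One may let $f$ be a bounded continuous function of the crossing point and the two directions $\theta,\theta'$ there. The same proof applies, without integrating out the angles in Crofton's identity. The limiting measure is $(2\pi a)^{-2}\,|\sin(\theta-\theta')|\,d\theta\,d\theta'\,d\alpha$, which recovers the joint equidistribution of points and directions in [Tor, §5].
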